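\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Tan}{T_{\mathrm{an}}}
\newcommand{\hull}[1]{\lceil #1\rceil}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\pcl}{pcl}
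\DeclareMathOperator{\ptd}{ptd}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title[Algebraic closure with non-standard kernel]{Algebraic closure in all models of the theory of Zilber's exponential field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the algebraically closed sets in every model of the first-order theory of Zilber's exponential field, relative to the reduct in which exponentiation is replaced by raising to integer powers. No Diophantine conjecture is assumed. For standard kernel we recover a theorem of Aslanyan and Kirby, whose formula we show to fail in all other models. We also find the optimal bound for the number of conjugates of a basis of the hull.
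\end{abstract}

\maketitle

\section{Introduction}

In a pure algebraically closed field, the only way to confine an element to a finite set is by a polynomial equation. An exponential function provides other ways. They are all captured by the \emph{model-theoretic algebraic closure} $\acl(B)$, the union of the finite sets definable with parameters from $B$.

We study this operator for the first-order theory of the exponential field $\B$ which Zilber \cite{Zil05} constructed as a conjectural copy of $\C_{\exp}$. Aslanyan and Kirby \cite[Theorem~1.1]{AK} proved that for $B\subseteq\B$,
\begin{equation}\label{eq:AK}
\acl(B)=\hull{B}^{\mathrm{EA}}.
\end{equation}
Here $\hull B$ is the smallest $\Q$-subspace containing $B$ and the kernel over which Schanuel's inequality holds, and EA denotes closure under $\exp$ and field-theoretic algebraic closure. Their proof applies to the models $M\equiv\B$ with \emph{standard}, that is, cyclic, kernel. They ask in \cite[\S6.2]{AK} what happens in the other models. They suggest that under the multiplicative Zilber--Pink conjecture one might use the Schanuel property over the kernel from \cite{KZ}, and they expect the unconditional problem to be much harder.

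Formula \eqref{eq:AK} and the Schanuel property over the kernel are in fact both false in every model with non-standard kernel (Proposition~\ref{prop:fails}). The reason is that $2^n$ is an integer even when $n$ is a non-standard positive integer. We therefore use a predimension which takes such powers into account.

Let $M\equiv\B$. The ring $Z=\{r: r\ker\subseteq\ker\}$ is a model of true arithmetic, and $\ker=\tau Z$ for an element $\tau$ which is unique up to sign. Let $Q$ be the fraction field of $Z$. For $n\in Z$, the rule $(e^x)^n=e^{nx}$ defines a power map on $M^\times$. We write $M_P$ for the reduct
\[ (M;+,\cdot,Z,(y,n)\mapsto y^n), \]
and $\acl_P$ for its algebraic closure. The non-singular zeros of square systems of polynomials with exponents in $Z$ give rise to a pregeometry $\pcl$, whose rank we call $\ptd$. A $Q$-subspace $L$ containing $\tau$ is \emph{strong} if
\[ \ptd(\bar a,e^{\bar a}/L,\exp L)\ge \ldim_Q(\bar a/L)\quad\text{for all finite tuples }\bar a. \]
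From now on $\hull B$ denotes the smallest strong subspace containing $B$, and $\hull B^{\mathrm{EP}}$ its closure under $\exp$ and $\acl_P$.

\begin{theorem}\label{thm:main}
Let $M\equiv\B$ and $A\subseteq M$. Then $\acl(A)=A$ if and only if
\begin{enumerate}
\item $A$ contains $\tau$ and is closed under $\exp$,
\item $\acl_P(A)=A$, and
\item the $Q$-span of $A$ is strong.
\end{enumerate}
So $\acl(B)$ is the smallest set containing $B$ with these properties. If $Z\subseteq B$ then $\acl(B)=\hull B^{\mathrm{EP}}$.
\end{theorem}

When $Z=\Z$, both $\pcl$ and $\acl_P$ are the field-theoretic algebraic closure, the two notions of hull agree, and we get \eqref{eq:AK}. In general we do not give explicit generators for $\acl_P$. That is a question about sparse polynomial equations over $\C$, with no exponential function in it, and Corollary~\ref{cor:necessary} shows that it is a genuine part of the problem.

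Finiteness in $\B$ passes to other models only if it is uniform, and so the proof has to be quantitative. Let $c(n)$ be the largest order of a finite subgroup of $\GL_n(\Q)$, which exists by Minkowski's theorem. The following is new for $M=\B$ as well.

\begin{theorem}\label{thm:bound}
Let $\bar b$ be a finite tuple from $M\equiv\B$ containing $\tau$, and let $n=\ldim_Q(\hull{\bar b}/\bar b)$. Then some basis of $\hull{\bar b}$ over $\bar b$ belongs to a $\bar b$-definable set with at most $c(n)$ elements. For every $n$ this bound is attained in $\B$.
\end{theorem}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the results we quote. In Section~\ref{sec:pcl} we show that $\pcl$ carries a definable dimension, and we construct the hull. The treatment by derivations follows \cite{Kir10}, and the valuation argument is in the spirit of Wilkie's proof of model completeness \cite{Wil96}. Non-standard integer powers were considered earlier in \cite[Chapter~6]{Bay09} and \cite{Kir18}, and the quasiminimality of $\B_P$ is noted in \cite{Kir23}.

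Section~\ref{sec:types} describes types, by adapting the back-and-forth arguments of \cite{Zil05,BK18}. Section~\ref{sec:lower} proves Theorem~\ref{thm:bound}. The use of Mordell--Lang there, and the idea of comparing the coefficients of a minimal polynomial with their translates, come from \cite[\S4]{AK}. Section~\ref{sec:upper} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:final} discusses related closure operators.

\section{Zilber's field and its integer powers}\label{sec:prelim}

\subsection{The axioms}
Write $G^n=\ga^n\times\gm^n$. A matrix $N\in\Mat_n(\Z)$ acts on $G^n$ by $(\bar x,\bar y)\mapsto(N\bar x,\bar y^N)$. An irreducible variety $V\subseteq G^n$ is \emph{rotund} if $\dim NV\ge\rk N$ for all $N$. It is \emph{free} if $\bar m\cdot\bar x$ and $\bar y^{\bar m}$ are non-constant on $V$ for all non-zero $\bar m\in\Z^n$. We use these properties of $\B$ \cite{Zil05,BK18}.
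\begin{itemize}
\item[(B1)] $\B$ is an algebraically closed field of characteristic $0$ and cardinality $2^{\aleph_0}$, and $\exp:\B\to\B^\times$ is a surjective homomorphism with kernel $\tau\Z$.
\item[(B2)] $\td(\bar x,e^{\bar x})\ge\ldim_\Q(\bar x)$ for all $\bar x$.
\item[(B3)] If $V\subseteq G^n$ is free, rotund, of dimension $n$, and defined over a finitely generated field $k$, then some $(\bar x,e^{\bar x})$ is generic in $V$ over $k$.
\item[(B4)] Every finite set lies in a countable exponential subfield $E$ such that $\td(\bar x,e^{\bar x}/E)>\ldim_\Q(\bar x/E)$ whenever $\bar x\not\subseteq E$.
\end{itemize}
Property (B4) is the countable closure property combined with \cite[Theorem~1.2]{Kir10}.

\subsection{The reduct}
The prefix $P$, as in $P$-definable or $P$-elementary, refers to $M_P$. We set $y^n=0$ when $y=0$ or $n\notin Z$. Note that $\B_P\cong\C_P$, and that every field automorphism of $\B$ is an automorphism of $\B_P$.

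To \emph{transfer} a statement is to observe that it is first-order and true in $\B$, or in $\C_P$. For example, each $Z^r$ has a $\emptyset$-definable ordering in which every non-empty definable set has a least element. The word ``least'' refers to this ordering. Matrices over $Z$ act on $G^n(M)$, and their rank is taken over $Q$.

Call a $P$-definable set $X\subseteq M$ \emph{thin} if $X-X\ne M$. A subset of $\B$ which is $P$-definable over a finite tuple $\bar c$ is either contained in $\Q(\bar c)^{\mathrm{alg}}$ or contains its complement. So in $\B$, thin means countable. By transfer, finite unions of thin sets are thin, and exactly one of $X$ and $M\setminus X$ is thin.

For $P$-definable $X\subseteq M^n$, let $\dim X$ be the largest $d$ such that some coordinate projection $Y\subseteq M^d$ of $X$ satisfies $\mathsf Qx_1\cdots\mathsf Qx_d\,(\bar x\in Y)$. Here $\mathsf Q$ means ``for a non-thin set of''. This dimension is definable in families. In $\B$ it is the maximum of $\td(\bar v/\bar c)$ for $\bar v\in X$, where $X$ is defined over $\bar c$. Hence, by transfer, if a $P$-definable surjection $X\to Y$ has all fibres of dimension $e$, then $\dim X=\dim Y+e$.

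\subsection{Three facts}
Let $\bar y=(1,y_1,\dots,y_r)$. A \emph{primitive $l$-th root} of $\bar y$ is a tuple $\bar u=(u_0,\dots,u_r)$ such that $\bar u^l=\bar y$ and $u_0$ has order exactly $l$.

\begin{fact}[Kummer theory; see {\cite[\S2]{BZ11}}]\label{fact:kummer}
Let $k\subseteq\B$ be a finitely generated field and let $y_1,\dots,y_r\in k^\times$ be multiplicatively independent. There is $m\ge1$ such that, for all $l\ge1$, any two primitive $ml$-th roots of $\bar y$ with the same $l$-th power are conjugate over $k$.
\end{fact}

This is the statement that the Galois action on division points has open image in $\wh\Z^r\rtimes\wh\Z^\times$.

\begin{fact}[Mordell--Lang for tori, \cite{Lau84}]\label{fact:ML}
If $W\subseteq\gm^r(\B)$ is a subvariety and $\Gamma$ is a subgroup of finite rank, then $W\cap\Gamma$ is covered by finitely many cosets of subtori contained in $W$.
\end{fact}

Let $\Tan$ be the theory of the real field with restricted analytic functions. It is o-minimal and model complete.

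\begin{fact}\label{fact:Tan}
Let $R\models\Tan$.
\begin{enumerate}
\item For a divisible ordered abelian group $\Gamma$, the Hahn field $R((s^\Gamma))$, with restricted analytic functions given by Taylor expansion, is a model of $\Tan$. See \cite{DMM} for $R=\R$, and \cite[Proposition~2.13]{Kap21} in general.
\item If $R'\succcurlyeq R$ is the definable closure of $R$ and $j$ further elements, then the value group of $R'$ with respect to the convex hull of $R$ has $\Q$-dimension at most $j$ \cite[\S5]{vdD97}.
\end{enumerate}
\end{fact}

\section{Power-algebraic closure and the hull}\label{sec:pcl}

\subsection{The pregeometry}
In this subsection and the next, $M$ can be any model of the theory of $\C_P$. A \emph{$Z$-polynomial} over $C\subseteq M$ is a finite formal sum $\sum c_{\bar m}\bar y^{\bar m}$ with $\bar m\in Z^r$ and $c_{\bar m}$ in the field $Q(C)$. It has formal partial derivatives, and it defines a function on $(M^\times)^r$. Let $\pcl(C)$ consist of $0$ and the coordinates of all non-singular zeros of systems of $r$ such polynomials in $r$ variables, for $r\in\N$. A \emph{power derivation} is a derivation $D$ of $M$ which vanishes on $Z$ and satisfies $D(y^n)=ny^{n-1}Dy$ for all $y\ne0$ and $n\in Z$.

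\begin{lemma}\label{lem:der}
We have $a\in\pcl(C)$ if and only if every power derivation vanishing on $C$ vanishes at $a$. Hence $\pcl$ is a pregeometry whose closed sets are subfields containing $Z$ and closed under powers.
\end{lemma}

\begin{proof}
The forward direction is the chain rule. For the converse let $a\neq0$. The power derivations vanishing on $C$ form the dual of the $M$-vector space with generators $dy$, for $y\in M^\times$, and relations $\sum_i\partial_if(\bar y)\,dy_i$, for $f$ a $Z$-polynomial over $C$ with $f(\bar y)=0$. So $da=0$. Thus there is a tuple $\bar a$ with $a_1=a$ such that $(1,0,\dots,0)$ is in the span of the gradients $\nabla f(\bar a)$ for $f\in I$, where $I$ is the ideal of $Z$-polynomials over $C$ vanishing at $\bar a$.

Choose $f_1,\dots,f_p\in I$ whose gradients form a basis of this span. Choose $p$ variables for which their Jacobian determinant $J$ is non-zero at $\bar a$, and call the other variables free. For each free $y_k$, Cramer's rule gives a vector field $\xi_k$, equal to $J\partial_k$ plus terms in the non-free directions, with $\xi_kf_j=0$ for all $j$. By the choice of the $f_j$ we have $\xi_kI\subseteq I$ and $\xi_ky_1\in I$.

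The $Q(C)$-algebra generated by the $y_i^{\pm1}$ and the monomials of the $f_j$ is Noetherian and closed under differentiation. Let $h_1,\dots,h_q$ generate its intersection with $I$. Then there are identities
\[ \xi_kh_i=\sum_ju_{kij}h_j,\qquad \xi_ky_1=\sum_ju_{kj}h_j .\]
In $\C$, such identities and uniqueness for linear differential equations force the $h_i$ to vanish, and hence $y_1$ to be constant, on the component of $\{\bar f=0\}$ through $\bar a$. That component projects dominantly to the free coordinates. So it has a point with $J\ne0$, first coordinate $a$, and non-zero integers as free coordinates. By transfer there is such a zero of $\bar f$ in $M$. Adding equations which fix its free coordinates shows that $a\in\pcl(C)$.

The last assertion follows, since $\pcl$ is now given by linear dependence of differentials.
\end{proof}

\subsection{Thin sets}
We show that $\pcl$ accounts for all thin sets. Let ${}^*$ denote the ultrapower by a non-principal ultrafilter on $\N$. For the next lemma take $M={}^*\C$, and let $F={}^*(\C((s^\Q)))$. Then $F_P\cong M_P$. The field $F$ has a valuation with value group $Q$ and residue map $\res$ onto $M$, and $\res$ commutes with powers of units.

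\begin{lemma}\label{lem:res}
Let $K=\pcl(K)\subseteq M$ and $b\in M\setminus K$. Then $\pcl_F(K,b+s)$ lies in the valuation ring, and $\res$ maps it isomorphically onto $\pcl(K,b)$.
\end{lemma}

\begin{proof}
Put $t=b+s$. Let $\bar y$ be a non-singular zero in $F$ of a square system
\[ \sum_{\bar m}a_{j\bar m}(t)\bar y^{\bar m}=0,\qquad a_{j\bar m}(t)\in K[t]. \]
Write $y_i=c_is^{\gamma_i}E(\epsilon_i)$, where $c_i\in M^\times$, $\gamma_i\in Q$, $\epsilon_i$ has positive valuation, and $E$ is the exponential series. We claim that $\bar\gamma=0$. Put
\[ Y_{\bar m}(\bar\epsilon)=\bar c^{\,\bar m}s^{\bar m\cdot\bar\gamma}E(\bar m\cdot\bar\epsilon). \]
Then
\begin{equation}\label{eq:system}
\sum_{\bar m}a_{j\bar m}(t)Y_{\bar m}(\bar\epsilon)=0\ \text{ for all }j,\qquad
\det\Big(\sum_{\bar m}m_ia_{j\bar m}(t)Y_{\bar m}(\bar\epsilon)\Big)_{i,j}\ne0 .
\end{equation}

We first move this solution to the Hahn field $M((s^Q))$. Let $R={}^*\R$. Both ${}^*(\R((s^\Q)))$ and $R((s^Q))$ are models of $\Tan$ extending $R$, and the family $(s^\gamma)_{\gamma\in Q}$ has the same type over $R$ in both. Indeed, let $\eta_1,\dots,\eta_j\in Q$ be $\Q$-linearly independent. By Fact~\ref{fact:Tan}(2), the definable closure of $R,s^{\eta_1},\dots,s^{\eta_{j-1}}$ has value group $\sum_{i<j}\Q\eta_i$. So $s^{\eta_j}$ makes the same cut over it in both models, and we conclude by induction and o-minimality.

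For some $\eta>0$, the system \eqref{eq:system} has a solution with all $|\epsilon_i|\le s^\eta$. On taking real and imaginary parts, this is a statement in the language of $\Tan$ about elements of $R$ and finitely many $s^\gamma$. Hence \eqref{eq:system} has a solution $\bar\epsilon\,'$ of positive valuation in $M((s^Q))$.

By Lemma~\ref{lem:der} there is a power derivation $D$ of $M$ vanishing on $K$ with $Db=1$. Let it act on $M((s^Q))$ coefficientwise, and put $\theta=D-d/ds$. Then $\theta$ kills $K$ and $t$, and
\[ \theta Y_{\bar m}(\bar\epsilon\,')=(\bar m\cdot\bar w)Y_{\bar m}(\bar\epsilon\,'),\quad\text{where } w_i=Dc_i/c_i-\gamma_i/s+\theta\epsilon_i'. \]
Applying $\theta$ to the equations in \eqref{eq:system} and using the determinant, we get $\bar w=0$. Since $\theta\epsilon'_i$ has valuation greater than $-1$, this forces $\gamma_i=0$.

So every non-zero element of $\pcl_F(K,t)$ is a unit, and $\res$ embeds this field in $M$. It takes non-singular zeros to non-singular zeros, so the image lies in $\pcl(K,b)$. Hensel's lemma, which holds in $F$ for $Z$-polynomials by \L o\'s's theorem, gives surjectivity.
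\end{proof}

\begin{proposition}\label{prop:thin}
In every model, $\pcl(C)$ is the union of the thin sets which are $P$-definable over $C$.
\end{proposition}

\begin{proof}
Fix the shape of a square system and let its exponents and its other parameters from $Z$ vary. The coordinates of its non-singular zeros form a $P$-definable set which in $\C$ is countable. This gives one inclusion.

For the other, first let $M={}^*\C$. Suppose $K$ is the closure of a finite set and $b\notin K$. Let $\iota:\pcl(K,b)\to\pcl_F(K,b+s)$ be the inverse of $\res$. We show by induction on the $P$-formula $\phi$ that, for all such $K$ and $b$,
\begin{equation}\label{eq:iota}
M\models\phi(\bar c)\iff F\models\phi(\iota\bar c)\qquad\text{for all }\bar c\text{ from }\pcl(K,b).
\end{equation}
Any two elements $b+s$ and $b'+s$ are conjugate under an automorphism of $F_P$ over $M$. So \eqref{eq:iota} for a formula $\phi(\bar x,y)$ implies:
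\begin{itemize}
\item[$(*)$] for $\bar c$ from $K$, the truth value of $\phi(\bar c,b)$ is the same for all $b\notin K$.
\end{itemize}
Then $(*)$ holds in $F$ too, because $F_P\cong M_P$.

Only the step from $\phi(\bar x,y)$ to $\exists y\,\phi$ needs an argument. Let $K_1=\pcl(K,b)$. Witnesses in $K_1$ correspond to witnesses in $\iota K_1$ by induction. Since $K_1$ lies in an ultraproduct of countable sets, we can choose $b'\in M\setminus K_1$. By exchange, $b\notin\pcl(K,b')$. The map associated with $\pcl(K,b')$ and $b$ extends $\iota$ and fixes $b'$. Hence $b'\notin\iota K_1$, and $M\models\phi(\bar c,b')$ if and only if $F\models\phi(\iota\bar c,b')$. By $(*)$ in $M$ and in $F$, there is a witness outside $K_1$ if and only if there is one outside $\iota K_1$. This proves \eqref{eq:iota}.

By $(*)$, a set which is $P$-definable over a finite $C$ and not contained in $\pcl(C)$ contains $M\setminus\pcl(C)$, so it is not thin. By $\aleph_1$-saturation, for each formula there are finitely many shapes of system which account for the non-zero elements of all its thin instances. This statement is first-order, so it holds in every model.
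\end{proof}

In particular $\acl_P(C)\subseteq\pcl(C)$, and $P$-elementary maps preserve $\ptd$. Moreover, all elements outside $\pcl(C)$ have the same $P$-type over $C$. We call this last property \emph{uniqueness of the generic type}.

\begin{lemma}\label{lem:dim}
Let $\bar v$ be a finite tuple and $C\subseteq M$.
\begin{enumerate}
\item $\ptd(\bar v/C)$ is the least dimension of a set containing $\bar v$ and $P$-definable over $C$.
\item There is a set of this dimension containing $\bar v$ which is defined over $C\cup Z$ by a $P$-formula all of whose instances in $\C$ are constructible.
\item Let $X\ni\bar v$ have dimension $\ptd(\bar v/C)$, and let $h$ be a map on $X$, both $P$-definable over $C\cup Z$. Then the fibre of $h$ through $\bar v$ has dimension $\ptd(\bar v/C,h(\bar v))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar u$ be a $\pcl$-basis of $\bar v$ over $C$. By Proposition~\ref{prop:thin}, projection to these coordinates shows that any set as in (1) has dimension at least $|\bar u|$. Each remaining coordinate is $0$, or is a coordinate of a non-singular zero of a system over $C\bar u$. The formula saying this gives (2). Quantifying over its parameters from $Z$ gives (1).

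For (3), let $e$ be the dimension of the fibre. Then $e\ge\ptd(\bar v/C,h(\bar v))$ by (1). The values of $h$ with fibre of dimension $e$ form a set of dimension at most $\dim X-e$. So $\ptd(h(\bar v)/C)\le\dim X-e$, which is the reverse inequality.
\end{proof}

\subsection{Predimension}
Now let $M\equiv\B$. By a \emph{subspace} we mean a $Q$-subspace containing $\tau$. We write $QA$ for the $Q$-span of $A$, and $\wh A=A\cup\exp A$. For a subspace $L$ put
\[ \delta(\bar a/L)=\ptd(\bar a,e^{\bar a}/\wh L)-\ldim_Q(\bar a/L). \]
Since $e^{qx}\in\pcl(e^x)$ for $q\in Q$, this depends only on $H=L+Q\bar a$, and we also write $\delta(H/L)$. As usual $\delta$ is additive in towers and submodular: $\delta(H/S)\le\delta(H/H\cap S)$.

\begin{lemma}\label{lem:hull}
\begin{enumerate}
\item $Q\tau$ is strong, and so is any directed union of strong subspaces. If $L$ is strong, then so are $L+Q\bar a$ whenever $\delta(\bar a/L)=0$, and all subspaces between $L$ and $\pcl(\wh L)$.
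\item Let $L$ be finite-dimensional over a strong subspace. Then $H=\hull L$ exists and is the smallest finite-dimensional extension of $L$ minimising $\delta(\cdot/L)$. We have $\delta(H/L')<0$ whenever $L\subseteq L'\subsetneq H$.
\item For any $B$, the hull $\hull B$ is the union of the hulls of the finite subsets of $B$.
\item If $L$ is strong in $M$ and $M\preccurlyeq M'$, then $Q(M')L$ is strong in $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar b$ be a finite tuple containing $\tau$. By Lemma~\ref{lem:dim}, $Q\bar b$ is strong if and only if no set $X\subseteq G^n$ of dimension less than $n$, $P$-definable over $\bar b,e^{\bar b}$, contains a point $(\bar x,e^{\bar x})$ with $\bar x$ $Q$-independent over $\bar b$. This is a set of first-order conditions on $\bar b$. For $\bar b=\tau$ they hold in $\B$ by (B2), so $Q\tau$ is strong. The rest of (1) follows from finite character and additivity, because $\delta(\bar x/L)\le0$ for $\bar x$ from $\pcl(\wh L)$.

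In (2), $\delta(\cdot/L)$ is bounded below, and every minimiser is strong by additivity. Let $H$ be a minimiser of least dimension. Then $\delta(H/L')<0$ for $L\subseteq L'\subsetneq H$. If $S\supseteq L$ is strong then $0\le\delta(H/S)\le\delta(H/H\cap S)$, so $H\subseteq S$. Now (3) follows from (1). For (4), write $L$ as a directed union of finite-dimensional strong subspaces and use the first paragraph.
\end{proof}

\section{Determination of types}\label{sec:types}

We work in a large saturated model $\MM\equiv\B$. ``Small'' means of cardinality less than its degree of saturation.

\subsection{Points on the graph}
A $P$-definable set $X\subseteq G^n$ is \emph{balanced} if, for every $N\in\Mat_n(Z)$, all fibres of $N$ on $X$ have dimension at most $n-\rk N$. It is \emph{free} if, for every non-zero $\bar m\in Z^n$, all fibres of $\bar m\cdot\bar x$ and of $\bar y^{\bar m}$ on $X$ have dimension less than $n$. These are first-order conditions on the parameters. Let $X^\circ$ be the set of first coordinates of the points $(\bar x,e^{\bar x})\in X$.

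\begin{lemma}\label{lem:balanced}
\begin{enumerate}
\item A finite union of sets $X^\circ$, with each $X$ balanced, has infinite complement.
\item If $X\subseteq G^n$ is balanced, free and of dimension $n\ge1$, then $X^\circ$ is infinite.
\item Let $L$ be strong, $\pcl(C)=\pcl(\wh L)$, and let $\bar a$ be an $n$-tuple, $Q$-independent over $L$, with $\delta(\bar a/L)=0$. Every set $P$-definable over $C$ and containing $\bar v=(\bar a,e^{\bar a})$ has a balanced subset of dimension $n$ with the same two properties. This subset can be taken free if no non-zero $x\in Q\bar a$ has $x$ or $e^x$ in $\pcl(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transfer we may prove (1) and (2) in $\B$. Let $X$ be balanced and defined over a finite tuple $\bar c$.

(1) Take $E\supseteq\bar c$ as in (B4), and let $(\bar x,e^{\bar x})\in X$. Choose $N$ of rank $n-\ldim_\Q(\bar x/E)$ with $N\bar x\in E^n$. The fibre of $N$ through our point is defined over $E$, so $\td(\bar x,e^{\bar x}/E)\le\ldim_\Q(\bar x/E)$. Hence $\bar x\subseteq E$, and $X^\circ$ is countable.

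(2) Take $\bar w\in X$ with $\td(\bar w/\bar c)=n$, and let $V$ be its locus over $\Q(\bar c)^{\mathrm{alg}}$. The bounds on fibres show that $V$ is rotund and free. By (B3), $V$ contains points $(\bar x,e^{\bar x})$ generic over any given finitely generated field of definition containing $\bar c$. They are conjugate to $\bar w$ over $\bar c$ by field automorphisms, so they lie in $X$. Their first coordinates take infinitely many values, as $V$ is free.

(3) Shrink the set to have dimension $n$. Since $L$ is strong, $\ptd(N\bar v/C)\ge\rk N$ for each $N$. By Lemma~\ref{lem:dim}(3), the fibre of $N$ through $\bar v$ has dimension at most $n-\rk N$. Now remove all points which lie in too large a fibre of some $N$. This is a $P$-definable operation, and it does not remove $\bar v$. Freeness is arranged in the same way.
\end{proof}

\subsection{Frames}

\begin{definition}
A \emph{frame} is a pair $(K,L)$ of small sets such that $K=\dcl_P(K)$, the set $L$ is a vector space over $Q\cap K$, the span $QL$ is strong, and
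\[ \tau\in L,\qquad \wh L\subseteq K\subseteq\pcl(\wh L). \]
An \emph{isomorphism} $f:(K,L)\to(K',L')$ is a $P$-elementary bijection $K\to K'$ which maps $L$ onto $L'$ and commutes with $\exp$ on $L$.
\end{definition}

An isomorphism maps $\tau(Z\cap K)$ onto $\tau(Z\cap K')$, so $f(\tau)=\pm\tau$. Enlarging $Z\cap K$ brings in new division points, and the next lemma controls them.

\begin{lemma}\label{lem:kummer}
Let $f:(K,L)\to(K',L')$ be an isomorphism. Let $Q_1=Q\cap K_1$, where $K_1\supseteq K$ is small and $\dcl_P$-closed. Then every $P$-elementary extension of $f$ to $K\cup Q_1$ extends to a $P$-elementary map on
\[ K_0=K\cup Q_1\cup\wh{Q_1L} \]
which commutes with $\exp$ on $Q_1L$.
\end{lemma}

\begin{proof}
Write $f$ for the extension too. It extends uniquely to $Q_1L\subseteq\dcl_P(K\cup Q_1)$. Any finitely many elements of $Q_1L$ are $(Z\cap Q_1)$-linear combinations of a tuple $\bar b/l$, where $\bar b=(\tau,b_1,\dots,b_r)$ is a $Q$-independent tuple from $L$ and $0<l\in Z\cap Q_1$. So it suffices to show that
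\begin{equation}\label{eq:kummer}
\phi(e^{\bar b/l},\bar z,\bar c)\iff\phi(e^{f(\bar b)/f(l)},f(\bar z),f(\bar c))
\end{equation}
for each $P$-formula $\phi$, with $\bar c$ from $K$ and $\bar z$ from $Z\cap Q_1$.

By transfer of Fact~\ref{fact:kummer}, there is a positive $m\in Z$ with the following property. For all $l>0$ and $\bar z$ in $Z$, and all primitive $ml$-th roots $\bar u,\bar u'$ of $e^{\bar b}$ with the same $l$-th power, $\phi(\bar u^m,\bar z,\bar c)$ is equivalent to $\phi(\bar u'^m,\bar z,\bar c)$. The least such $m$ is $P$-definable over $e^{\bar b},\bar c$. So $m\in K$ and $\bar b/m\subseteq L$.

The left side of \eqref{eq:kummer} now says that some primitive $ml$-th root $\bar u$ of $e^{\bar b}$ satisfies $\bar u^l=e^{\bar b/m}$ and $\phi(\bar u^m,\bar z,\bar c)$. This is a $P$-formula over $K\cup Q_1$. Since $f(m)$ has the corresponding property for $e^{f(\bar b)}$ and $f(\bar c)$, the image of this formula under $f$ is equivalent to the right side.
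\end{proof}

Given $c\in\pcl(K)$, a closure process of countable length yields a frame $(K_1,Q_1L)$ with $K\cup\{c\}\subseteq K_1$ and $Q_1=Q\cap K_1$. We record the following consequence of the definitions.

\begin{corollary}\label{cor:pclstep}
In this situation, take any $P$-elementary extension of $f$ to $K_0$ which commutes with $\exp$ on $Q_1L$. Every $P$-elementary extension of it to $K_1$ is an isomorphism of frames. \qed
\end{corollary}

Next we enlarge $QL$. Let $\bar a$ be a non-empty tuple, $Q$-independent over $L$, with $QL+Q\bar a$ strong. We consider four kinds of such tuples.
\begin{itemize}
\item[(A)] $\bar a$ is a single element $a$, and $a\in\pcl(K)$.
\item[(L)] $\bar a$ is a single element $a$, and $e^a\in\pcl(K)$.
\item[(F)] $\delta(\bar a/QL)=0$, and no non-zero $x\in Q\bar a$ has $x$ or $e^x$ in $\pcl(K)$.
\item[(T)] $\bar a$ is a single element $a$, and $\delta(a/QL)=1$.
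\end{itemize}

\begin{lemma}\label{lem:extension}
In each case, an isomorphism $f:(K,L)\to(K',L')$ extends to an isomorphism defined on a frame $(K_1,L_1)$ with $\bar a\subseteq L_1$ and $QL_1=QL+Q\bar a$. In cases \textup{(L), (F)} and \textup{(T)} there are infinitely many choices for the image of $a_1$.
\end{lemma}

\begin{proof}
Let $K_1\supseteq K$ be the smallest $\dcl_P$-closed set containing $\wh{L_1}$, where $L_1=Q_1L+Q_1\bar a$ and $Q_1=Q\cap K_1$. Extend $f$ to $Q_1$ by saturation, and then to $K_0$ by Lemma~\ref{lem:kummer}. Note that $\pcl(K_0)=\pcl(K)$.

Let $l$ range over the positive elements of $Z\cap K_1$. Let $p$ be the image under $f$ of the $P$-type of $(\bar a,(e^{\bar a/l})_l)$ over $K_0$. We need $\bar a'$ such that $(\bar a',(e^{\bar a'/f(l)})_l)$ realises $p$ and $QL'+Q\bar a'$ is strong. Then $f$ extends to $K_1$ as required.

Two remarks simplify this. First, each finite part of $p$ can be expressed using a single $l$, by taking a common multiple. Second, $p$ records $Q$-independence over $L'$ and the predimension. So in the first three cases strongness is automatic, by Lemma~\ref{lem:hull}(1).

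\emph{Case} (A). Let $a'$ realise the image of the $P$-type of $a$. Then $a'\in\pcl(K')\setminus QL'$. As $QL$ and $QL'$ are strong, $e^{a/l}\notin\pcl(K)$ and $e^{a'/f(l)}\notin\pcl(K')$. Uniqueness of the generic type applies.

\emph{Case} (L). By surjectivity of $\exp$ and saturation, there are infinitely many $a'$ for which $(e^{a'/f(l)})_l$ realises the corresponding part of $p$. That part says that no power $(e^{a'})^m$ with $0\ne m\in Z$ is a product of $Z$-powers of elements of $\exp L'$. So $a'\notin QL'$. By strongness $a\notin\pcl(K)$ and $a'\notin\pcl(K')$, and we finish as before.

\emph{Case} (F). Apply Lemma~\ref{lem:balanced}(3) to $\bar a/l$ over $K_0$. The image of the resulting set under $f$ is again balanced, free and of dimension $|\bar a|$. So Lemma~\ref{lem:balanced}(2) satisfies each finite part of $p$, with infinitely many values of $a_1'$. Saturation completes the case.

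\emph{Case} (T). By Lemma~\ref{lem:balanced}(1) and saturation, infinitely many $a'$ lie in no $X^\circ$ with $X$ balanced and $P$-definable over $K'$. Such an $a'$ is not in $QL'$, because subsets of $G^1$ of dimension $0$ are balanced. By Lemma~\ref{lem:balanced}(3), every tuple beginning with $a'$ and $Q$-independent over $L'$ has predimension at least $1$ over $QL'$. Hence $\delta(a'/QL')=1$ and $QL'+Qa'$ is strong. Both $(a,e^{a/l})$ and $(a',e^{a'/f(l)})$ are $\pcl$-independent pairs over the respective frames, so $p$ is realised.
\end{proof}

\begin{proposition}\label{prop:types}
Every isomorphism of frames is elementary in the language of exponential fields.
\end{proposition}

\begin{proof}
Let $f$ be defined on $(K,L)$ and let $a\in\MM$. It suffices to extend $f$ to a frame $(K_1,L_1)$ with $a\in L_1$. For then the isomorphisms form a back-and-forth system preserving the ring operations and the graph of $\exp$.

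Let $H=\hull{L,a}$. By Lemma~\ref{lem:hull}(2), either $\delta(H/QL)=0$, or $H=QL+Qa$ and $a$ is of kind (T). In the first case, adjoin elements of $H$ of kinds (A) and (L) for as long as there are any. Each step has predimension $0$, so it preserves strongness. A basis for what remains of $H$ is then empty or of kind (F). So Lemma~\ref{lem:extension} lets us assume that $a\in QL$. Finally, use Lemma~\ref{lem:kummer} and Corollary~\ref{cor:pclstep} to adjoin to $K$ the coefficients which express $a$ in terms of $L$.
\end{proof}

\section{The hull has a basis in the algebraic closure}\label{sec:lower}

The heart of this section is a statement about $\B$. It makes no genericity assumption, and that is what will allow us to transfer its consequences.

\begin{proposition}\label{prop:torsion}
Let $L\subsetneq H$ be finite-dimensional $\Q$-subspaces of $\B$ with $\tau\in L$, and let $\bar a=(a_1,\dots,a_n)$ be a basis of $H$ over $L$. Let $g\in\GL(H)$ fix $L$ pointwise, and put $\bar v_j=(g^j\bar a,\exp(g^j\bar a))$ for $j\in\Z$. Suppose that a constructible set $X\subseteq G^n$ contains every $\bar v_j$. Suppose also that, for each $N\in\Mat_n(\Z)$ of rank $n-1$, the fibre of $N$ on $X$ through each $\bar v_j$ is finite. Then $g$ has finite order.
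\end{proposition}

\begin{proof}
Let $\bar\alpha$ list the eigenvalues of $g$, and put $\bar z_j=(\bar\alpha^j,\exp(g^j\bar a))$. Let $Y$ be the Zariski closure of $\{(j,\bar z_j):j\in\Z\}$. Take an ultrapower of $\B$ with a non-standard integer $\kappa$ such that $(\kappa,\bar z_\kappa)$ is generic over $\B$ in a component of $Y$ of maximal dimension.

Let $\Lambda$ consist of the elements having some standard positive power in the group generated by $\B^\times$ and the coordinates of $\bar z_\kappa$. Define $\Lambda_0\subseteq\Lambda$ in the same way from $\bar\alpha^\kappa$ alone. The $\bar z_j$ lie in a group of finite rank, so by Fact~\ref{fact:ML} the locus of $\bar z_\kappa$ over $\B$ is a coset of a subtorus. Therefore any $\Q$-basis of $\Lambda/\B^\times$ is algebraically independent over $\B$.

\smallskip\noindent\emph{Step 1: $\kappa$ is transcendental over $\B(\Lambda)$.}
Let $l\in\Z$. Since $g^l\bar a$ is an invertible rational linear transform of $\bar a$ plus a tuple from $L$, replacing $\kappa$ by $\kappa+l$ does not change $\Lambda$. So each $(\kappa+l,\bar z_{\kappa+l})$ is generic in a component of $Y$ of maximal dimension. Two of these points, say for $l\ne l'$, have the same locus.

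Suppose that $\kappa$ is algebraic over $\B(\Lambda)$. The ring $\B[\Lambda]$ is an increasing union of Laurent polynomial rings, each finite over its predecessors. Scale the minimal polynomial $p(T)$ of $\kappa$ to have coprime coefficients in one of these rings. The coefficients stay coprime in the later rings, so $p$ is unique up to a factor from $\Lambda$. Write
\[ p(T)=\sum_iq_i(T)\lambda_i, \]
with $0\ne q_i\in\B[T]$ and the $\lambda_i\in\Lambda$ distinct modulo $\B^\times$. The set $\Sigma(\kappa)$ of roots of $\prod_iq_i$ is finite and non-empty, and it depends only on the locus of $(\kappa,\bar z_\kappa)$. But $\Sigma(\kappa+l)=\Sigma(\kappa)+l$. Hence $\Sigma(\kappa)+l=\Sigma(\kappa)+l'$, which is impossible.

\smallskip\noindent\emph{Step 2: $\Lambda=\Lambda_0$.}
Otherwise choose a divisible group $\Lambda_1$ with $\Lambda_0\subseteq\Lambda_1\subseteq\Lambda$ and $\Lambda/\Lambda_1\cong\Q$. There is $N\in\Mat_n(\Z)$ of rank $n-1$ such that the coordinates of $\exp(g^\kappa\bar a)^N$ lie in $\Lambda_1$. By the Jordan form of $g$, those of $g^\kappa\bar a$ lie in $\B[\kappa,\bar\alpha^\kappa]$. So $N\bar v_\kappa$ has coordinates in $\B(\kappa,\Lambda_1)$. By Step~1, $\bar v_\kappa$ is not algebraic over this field. However, the points of $X$ with finite $N$-fibre form a constructible set containing every $\bar v_j$, and hence $\bar v_\kappa$. This is a contradiction.

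\smallskip\noindent\emph{Step 3: conclusion.}
By Step~2 there are $d\ge1$, elements $c_i\in\B^\times$, and elements $\beta_i$ of the group generated by $\bar\alpha$, such that
\begin{equation}\label{eq:linear}
\exp(d\,g^ja_i)=c_i\beta_i^{\,j}\qquad(i=1,\dots,n)
\end{equation}
for infinitely many $j\in\Z$. Let $\alpha\ne1$ be an eigenvalue. There is a non-zero $\Q$-linear map $\chi:H\to\Q^{\mathrm{alg}}$ with $\chi\circ g=\alpha\chi$. It vanishes on $L$, so $\chi(a_i)\ne0$ for some $i$. Since $\chi(\tau)=0$ and $\Q^{\mathrm{alg}}$ is divisible, $\chi=\psi\circ\exp$ for a homomorphism $\psi:\B^\times\to(\Q^{\mathrm{alg}},+)$. Then \eqref{eq:linear} gives
\[ d\,\chi(a_i)\,\alpha^j=\psi(c_i)+j\,\psi(\beta_i) \]
for infinitely many $j$. The logarithmic height of the left side is $|j|h(\alpha)+O(1)$, and that of the right side is $O(\log|j|)$. So $h(\alpha)=0$, and $\alpha$ is a root of unity.

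Thus all the $\beta_i$ are roots of unity, and \eqref{eq:linear} shows that $\exp(g^j\bar a)=\exp(g^{j'}\bar a)$ for some $j\ne j'$. As $g$ fixes $\tau$, we get $g^l\bar a=\bar a+\tau\bar m$ with $l=j-j'$ and $\bar m\in\Z^n$. If $\bar m\ne0$, take $N$ of rank $n-1$ with $N\bar m=0$. Then the points $\bar v_{il}$, for $i\in\Z$, are distinct and lie in one fibre of $N$. So $\bar m=0$ and $g^l=1$.
\end{proof}

Let $X\subseteq G^n$ be $P$-definable, with $n\ge1$, and let $\bar b$ be a $Q$-independent tuple beginning with $\tau$. Let $S=S(X,\bar b)$ be the set of tuples $\bar x$ such that
\begin{itemize}
\item $\bar x$ is $Q$-independent over $\bar b$ and $(\bar x,e^{\bar x})\in X$, and
\item for every $N\in\Mat_n(Z)$ of rank $n-1$, the fibre of $N$ on $X$ through $(\bar x,e^{\bar x})$ has dimension $0$.
\end{itemize}
For $\bar x\in S$, let $R(\bar x)$ be the set of pairs $(U,U')$ of matrices over $Q$, of the appropriate sizes, with $U\bar x+U'\bar b\in S$. Fix a $\emptyset$-definable family $(W_e)_{e\in Z}$ which in $\B$ lists all co-computably enumerable sets of such pairs.

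\begin{lemma}\label{lem:code}
Let $M\equiv\B$, and let $X$ be given by a $P$-formula all of whose instances in $\B$ are constructible. Suppose that all tuples in $S$ span the same space $H$ over $\bar b$. Then for each $\bar x\in S$,
\begin{enumerate}
\item at most $c(n)$ tuples $\bar x'\in S$ have $R(\bar x')=R(\bar x)$, and
\item $R(\bar x)=W_e$ for some $e\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given formula the statement is first-order, so we may take $M=\B$.

(1) Let $\Gamma$ be the group of linear automorphisms of $H$ which fix $\bar b$ and preserve $S$. If $R(\bar x')=R(\bar x)$, then the linear map fixing $\bar b$ and taking $\bar x$ to $\bar x'$ lies in $\Gamma$. By Proposition~\ref{prop:torsion}, $\Gamma$ is a torsion group. It acts faithfully on $H/\Q\bar b$, because an element acting trivially is unipotent. Torsion subgroups of $\GL_n(\Q)$ are finite, by a theorem of Schur. So $|\Gamma|\le c(n)$.

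(2) Put $\bar h=\bar b\bar x$. Let $k$ be a finitely generated field containing $\bar h$, $e^{\bar h}$ and the parameters of $X$, and take $m$ from Fact~\ref{fact:kummer} for $e^{\bar h}$. Fix a computable presentation of $k^{\mathrm{alg}}$. Given $l$, we can search in it for a primitive $ml$-th root of $e^{\bar h}$ whose $l$-th power is $e^{\bar h/m}$. The result is conjugate to $e^{\bar h/ml}$ over $k$. So, by quantifier elimination for algebraically closed fields, we can decide for given $U,U',N$ whether the point of the graph above $U\bar x+U'\bar b$ lies in $X$ and has finite $N$-fibre. Independence over $\bar b$ means that $\det U\ne0$. Only a universal quantifier over $N$ remains, so $R(\bar x)$ is co-computably enumerable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We may assume that $n\ge1$, and that $\bar b$ is $Q$-independent and begins with $\tau$. Let $L=Q\bar b$ and $H=\hull{\bar b}$. Take a basis $\bar a$ of $H$ over $L$, and put $\bar v=(\bar a,e^{\bar a})$ and $d=\ptd(\bar v/\wh L)$. Lemma~\ref{lem:dim}(2) gives a family $X_{\bar z}$, defined over $\bar b,e^{\bar b}$ with $\bar z$ ranging over tuples from $Z$, such that some $X_{\bar z_0}$ contains $\bar v$ and has dimension $d$. Write $S_{\bar z}$ and $R_{\bar z}$ for the associated sets.

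Suppose that $\dim X_{\bar z}\le d$ and $\bar x\in S_{\bar z}$. Then $\delta(\bar x/L)\le d-n=\delta(H/L)$. By Lemma~\ref{lem:hull}(2), $L+Q\bar x$ contains $H$. So $\bar x$ is a basis of $H$ over $L$.

Next, $\bar a\in S_{\bar z_0}$. Indeed, if $\rk N=n-1$ then $L'=L+QN\bar a$ is a hyperplane in $H$, and $\delta(H/L')<0$ says that $\ptd(\bar v/\wh L,N\bar v)=0$. Lemma~\ref{lem:dim}(3) now applies.

By Lemma~\ref{lem:code}, there is therefore a pair $(\bar z,e)$ such that $\dim X_{\bar z}\le d$ and the set
\[ \{\bar x\in S_{\bar z}:R_{\bar z}(\bar x)=W_e\} \]
is non-empty with at most $c(n)$ elements. For the least such pair, this set is definable over $\bar b$, and it consists of bases of $H$ over $\bar b$.

For sharpness, work in $\B$. Let $\Gamma\le\GL_n(\Z)$ have order $c(n)$; note that $-1\in\Gamma$ by maximality. Applying (B4) $n$ times, choose $\bar a$ with $L_0=\Q\tau+\Q\bar a$ strong and $\delta(\bar a/\Q\tau)=n$. The coordinates of $(\bar a,e^{\bar a})$ are algebraically independent over $\tau$. So $\Gamma$ acts on the frame $(\Q(\wh{L_0}),L_0)$ by isomorphisms fixing $\tau$, and these are elementary by Proposition~\ref{prop:types}.

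Let $\bar b$ consist of $\tau$ and generators of the field of invariants $\Q(\bar a,e^{\bar a})^\Gamma$. The space $\Q\bar b+\Q\bar a$ is strong by Lemma~\ref{lem:hull}(1). Every strong subspace containing $\bar b$ contains $\bar a$, because $\bar a$ and $e^{\bar a}$ are algebraic over $\Q(\bar b)$. As $-1\in\Gamma$, the tuple $\bar a$ is independent over $\bar b$. So it is a basis of $\hull{\bar b}$ over $\bar b$, and every such basis has $c(n)$ distinct images under $\Gamma$.
\end{proof}

\begin{corollary}\label{cor:lower}
For every $B\subseteq M$, the set $\acl(B)$ satisfies conditions \textup{(1)--(3)} of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
The set $\{\pm\tau\}$ is definable, so (1) and (2) are clear. By Theorem~\ref{thm:bound}, $Q\acl(B)$ is the directed union of the hulls of the finite subsets of $\acl(B)$. So it is strong.
\end{proof}

\section{The upper bound}\label{sec:upper}

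Let $A\subseteq M$ satisfy conditions (1)--(3) of Theorem~\ref{thm:main}. By Lemma~\ref{lem:hull}(4) we may work in $\MM\succcurlyeq M$, where $(A,A)$ is a frame.

\begin{lemma}\label{lem:upper}
$\acl(A)\cap\pcl(A)=A$.
\end{lemma}

\begin{proof}
First let $z\in Z$. By Lemma~\ref{lem:kummer} and Corollary~\ref{cor:pclstep}, every $P$-elementary map on $A\cup\{z\}$ fixing $A$ extends to an isomorphism of frames. By Proposition~\ref{prop:types}, the $P$-type of $z$ over $A$ determines its type. Hence $\acl(A)\cap Z\subseteq\acl_P(A)=A$.

Now let $a\in\acl(A)\cap\pcl(A)$. Apply Corollary~\ref{cor:pclstep} to $c=a$ and the identity map of $K_0$. It shows that all realisations of the $P$-type of $a$ over $K_0$ have the same type over $A$. So $a\in\acl_P(K_0)$. Therefore there are a $P$-formula $\phi$, tuples $\bar b,\bar c$ from $A$, a number $j\in\N$, and $\bar z$ and $l>0$ from $Z$, such that
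\[ \phi(x,\bar c,\bar z,l,e^{\bar b/l}) \]
is satisfied by $a$ and has at most $j$ solutions. Take the least $(\bar z,l)$ with this property. It is definable over $A\cup\{a\}$, so it lies in $\acl(A)\cap Z\subseteq A$. Then $e^{\bar b/l}\subseteq A$, and so $a\in\acl_P(A)=A$.
\end{proof}

\begin{proposition}\label{prop:upper}
$\acl(A)=A$.
\end{proposition}

\begin{proof}
Let $a\in\acl(A)$ and $H=\hull{A,a}$. By Theorem~\ref{thm:bound} and Lemma~\ref{lem:hull}, $H$ has a finite basis $\bar a$ over $QA$ which lies in $\acl(A)$. If $\bar a$ is empty then $a\in QA\subseteq\pcl(A)$, and Lemma~\ref{lem:upper} gives $a\in A$.

Suppose that $\bar a$ is non-empty. By Lemma~\ref{lem:extension} and Proposition~\ref{prop:types}, no tuple from $\acl(A)$ is of kind (L), (F) or (T) over the frame $(A,A)$. Since $\bar a$ is not of kind (T), we have $\delta(H/QA)=0$. Since it is not of kind (F), there are a thin set $Y$, $P$-definable over $A$, and a non-zero tuple $\bar m$ from $Z$ such that $x=\bar m\cdot\bar a$ or $e^x$ lies in $Y$. Taking the least such $\bar m$, we get $x\in\acl(A)\setminus QA$. By Lemma~\ref{lem:upper}, $x\notin\pcl(A)$. So $e^x\in\pcl(A)$, and $x$ is of kind (L). This is a contradiction.
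\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence is Corollary~\ref{cor:lower} together with Proposition~\ref{prop:upper}. Suppose that $Z\subseteq B$. Then $\acl(B)$ is a strong subspace, so it contains $\hull B^{\mathrm{EP}}$. Put
\begin{equation}\label{eq:tower}
A_{-1}=\hull B,\qquad A_{i+1}=\acl_P(\wh{A_i}).
\end{equation}
Each $A_i$ is a strong subspace by Lemma~\ref{lem:hull}(1). So their union $\hull B^{\mathrm{EP}}$ satisfies (1)--(3), and hence it contains $\acl(B)$.
\end{proof}

\section{Related closure operators}\label{sec:final}

\subsection{The hull over $\Q$}
The hull of \cite{AK} is defined using $\td$ and $\ldim_\Q$ in place of $\ptd$ and $\ldim_Q$. The \emph{Schanuel property over the kernel} says that $\td(\bar x,e^{\bar x}/\ker)\ge\ldim_\Q(\bar x/\ker)$ for all $\bar x$.

\begin{proposition}\label{prop:fails}
Let $M\equiv\B$ have non-standard kernel. Then the Schanuel property over the kernel fails in $M$. With the hull of \cite{AK}, formula \eqref{eq:AK} fails for $B=\ker$.
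\end{proposition}

\begin{proof}
Let $e^\ell=2$, and let $n\in Z$ be positive and non-standard. By transfer, $e^{n\ell}=2^n\in Z$, and $2^m\ne1$ for non-zero $m\in Z$. So $\ell$ and $n\ell$ are $\Q$-independent over the kernel. Since $Z\subseteq\Q(\ker)$, we have
\[ \td(\ell,n\ell,2,2^n/\ker)\le1. \]
This proves the first assertion.

Let $S\supseteq\ker$ be a $\Q$-subspace which is strong in the sense of \cite{AK}. By the same inequality, $S$ contains a non-zero $\Q$-linear combination of $\ell$ and $n\ell$. Then $\ell$ and $e^\ell$ lie in the field $\Q(S)$, which forces $\ell\in S$. So $\ell$ is in the hull of the kernel.

In $\B$, on the other hand, the kernel lies in $\dcl(\tau)$, and each logarithm of $2$ is of kind (L) over the frame $(\Q(\wh{\Q\tau}),\Q\tau)$. So for each formula $\phi$ and each $j\in\N$, no instance of $\phi$ with parameters from the kernel and at most $j$ solutions is satisfied by a logarithm of $2$. By transfer, $\ell\notin\acl(\ker)$.
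\end{proof}

According to \cite[Theorem~1.3]{KZ}, the multiplicative Zilber--Pink conjecture implies that all models of the theory of $\B$ have the Schanuel property over the kernel. The example above is not evidence against that conjecture. The argument in \cite[\S2.3]{KZ} treats atypical loci as definable uniformly in parameters, by bounding the degree of the multiplicative relations involved. The points $(2,2^n)$, viewed as a family of zero-dimensional varieties, admit no such bound. Lemma~\ref{lem:hull}(1) supplies a Schanuel property which does hold in every model.

\subsection{The closure in the reduct}
Theorem~\ref{thm:main} does not describe $\acl_P$ itself. The next statement shows that no smaller operator can take its place.

\begin{corollary}\label{cor:necessary}
Let $Z\subseteq B$ and $H=\hull B$. Then $\acl(B)\cap\pcl(\wh H)=\acl_P(\wh H)$.
\end{corollary}

\begin{proof}
With the notation of \eqref{eq:tower}, it suffices to show that $A_{i+1}\cap\pcl(A_i)=A_i$ for $i\ge0$. Any $a\in A_{i+1}$ lies in $\acl_P(A_i,e^{\bar x})$ for some tuple $\bar x$ from $A_i$ which is $Q$-independent over $A_{i-1}$. As $A_{i-1}$ is strong, $e^{\bar x}$ is $\pcl$-independent over $A_i$. Suppose that $a\in\pcl(A_i)$. By uniqueness of the generic type, the $P$-type of $a$ over $A_i$ determines its $P$-type over $A_i,e^{\bar x}$. Hence $a\in\acl_P(A_i)=A_i$.
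\end{proof}

It remains open to give explicit generators for $\acl_P$. This involves deciding which systems of sparse polynomial equations have a number of solutions bounded independently of their exponents, and we expect the Zilber--Pink conjecture to be relevant there.

\subsection{Definable closure}
For $B\subseteq M\equiv\B$, the set $A=\acl(B)$ gives a frame $(A,A)$. By Proposition~\ref{prop:types}, the elementary permutations of $A$ are exactly the $P$-elementary ones which commute with $\exp$. So $\dcl(B)$ is the fixed field of the group of such permutations fixing $B$. For $M=\B$, this is the group of all automorphisms of the exponential field $\hull B^{\mathrm{EA}}$ over $B$.

\subsection{The complex field}
Section~\ref{sec:pcl}, the upper bound in Theorem~\ref{thm:bound}, and Corollary~\ref{cor:lower} use only (B1) and (B2). If Schanuel's conjecture is true, they therefore hold in every model of the theory of $\C_{\exp}$. Proposition~\ref{prop:upper} depends on (B3), which is not known for $\C_{\exp}$.

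\end{document}
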